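# A short proof of the lower bound for border aggregation on a disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thacker and Volkov proved that border aggregation on a disc of radius $N$ in $\mathbb Z^2$ uses at least $N^{4/3-\varepsilon}$ particles with high probability. We give a short, self-contained proof. It glues pairs of trajectories into loops, applies the inequality of arithmetic and geometric means, and takes one union bound. With a few more lines, the same argument gives the bound $cN^{3/2}$ that they predicted. In dimension $d\ge3$ we improve their bound $cN^{d/2}$ to $cN^{d-1}$.

## 1. Introduction

### The model

Write $|x|$ for the Euclidean norm and $B_r=\{x\in\mathbb Z^d:|x|<r\}$. Let $D_0=D$ be a finite subset of $\mathbb Z^d$ containing $0$. Its complement is the initial sticky border.

At step $n\ge1$, a new particle performs a simple random walk from $0$. It stops as soon as it is at a site with a neighbour outside $D_{n-1}$. This site $v_n$ is *removed*, meaning that it becomes sticky:
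$$D_n=D_{n-1}\setminus\{v_n\}.$$
The process ends at the step $\xi$ at which the origin is removed.

The *disc model* of Thacker and Volkov [7] is the case $d=2$, $D=B_{N-1}$, and there we write $\xi=\xi_N$. Levine and Peres [5] call the same process internal erosion.

### What was known

The main result of [7], Theorem 6 in the arXiv version, is the following.

**Theorem (Thacker–Volkov).** *In the disc model, for every $\varepsilon>0$,*
$$\mathbb P\big(\xi_N<N^{4/3-\varepsilon}\big)\to0\qquad\text{as }N\to\infty.$$

I know of no other proof and no improvement in the literature. The proof in [7] has four components:

1. Kesten's discrete Beurling estimate for harmonic measure from infinity [3].
2. A Fourier estimate of the potential kernel, which moves the source from infinity to a finite point.
3. A quantitative version of Kesten's growth bound [2] for diffusion-limited aggregation (DLA), followed by a bootstrap.
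4. A decomposition of the disc into rings, in which each arm is compared with a DLA cluster.

By analogy with DLA, Thacker and Volkov predict a lower bound of order $N^{3/2}$, and they conjecture that the true exponent is about $1.7$. For $d\ge3$ they prove a lower bound of order $N^{d/2}$ (Theorem 8), which the arXiv version suggests is the correct order.

### What is new

We use none of the four components. Section 2 proves the following inequality from first principles.

**Theorem 1.** *In the disc model, for every integer $N\ge2$ and every $T>0$,*
$$\mathbb P(\xi_N\le T)\le\left(\frac{16\,T\sqrt{1+\log N}}{(N-1)^{3/2}}\right)^{N-1}.$$

For $T=N^{4/3}$ the quantity in parentheses is $O(N^{-1/6}\sqrt{\log N})$. So Theorem 1 implies the Thacker–Volkov theorem, even with $\varepsilon=0$. It also shows that $4/3$ may be replaced by $3/2$ in their statement.

Section 3 is not needed for this. It removes the logarithm and treats higher dimensions.

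**Theorem 2.** *Let $R\ge2$ be an integer and let $B_R\subseteq D\subseteq B_{2R}$.*

*(a) If $d=2$, then $\mathbb P(\xi\le R^{3/2}/600)\le R^2\,2^{-R/3}$.*

*(b) If $d\ge3$, then $\mathbb P(\xi\le c_dR^{d-1})\le R^d\,2^{-R/3}$, where $c_d>0$ depends only on $d$.*

Part (a) gives the predicted bound for both the disc model ($R=N-1$) and the box model of [7] ($R=N$). Part (b) shows that $N^{d/2}$ is not the correct order in any dimension $d\ge3$.

### Credit for the ideas

Counting paths whose sites are filled in order is Kesten's idea [2]; see also Benjamini and Yadin [1].

Losev and Smirnov [6], building on an observation of Halsey, showed how to avoid the Beurling estimate for DLA grown from infinity. They compare squared attachment probabilities with capacity increments, and apply the inequality of arithmetic and geometric means along a path. We use the same strategy.

Their paper does not treat border aggregation. It relies on harmonic measure from infinity, an increment formula for planar capacity, and a comparison between the capacity and the radius of a connected set. Here that potential theory is replaced by gluing two trajectories together (Lemma 1). The gluing works because all particles start at one fixed site, which is the feature that causes the extra work in [7].

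## 2. Proof of Theorem 1

In this section $d=2$. For $n>\xi$ set $v_n=\dagger$, a symbol that is not a site. Let $\mathcal F_n=\sigma(v_1,\dots,v_n)$, and for each site $x$ put
$$p_n(x)=\mathbb P(v_n=x\mid\mathcal F_{n-1}).$$

Give a nearest-neighbour path with $k$ steps the weight $4^{-k}$. A *loop* is such a path from $0$ to $0$, possibly with no steps. For a finite set $A$, let $g(A)$ be the total weight of the loops contained in $A$. If $(X_k)$ is a simple random walk from $0$ and $\tau_A$ is its exit time from $A$, then
$$g(A)=\sum_{k\ge0}\mathbb P(X_k=0,\ k<\tau_A).$$
This is the usual Green function at the origin.

### Step 1. Each particle destroys loops

**Lemma 1.** *For every $n\le\xi$,*
$$\sum_{j=1}^n p_j(v_j)^2\le g(D)-g(D_n).$$

*Proof.* Fix $j\le n$ and write $x=v_j$. Let $\Gamma$ be the set of possible trajectories of a particle in $D_{j-1}$ that end at $x$. The total weight of $\Gamma$ is $p_j(x)$. Each trajectory in $\Gamma$ stays in $D_{j-1}$ and visits $x$ only at its end.

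Given $\gamma,\gamma'\in\Gamma$, follow $\gamma$ and then follow $\gamma'$ backwards. The result is a loop whose weight is the product of the two weights. It visits $x$ exactly once, so it determines the pair $(\gamma,\gamma')$. It is contained in $D_{j-1}$ but not in $D_j$. Hence
$$p_j(x)^2\le g(D_{j-1})-g(D_j).$$
Now sum over $j$. ∎

### Step 2. Prescribed removals are unlikely

**Lemma 2.** *Fix sites $x_1,\dots,x_m$, times $n_1<\dots<n_m$, and $a>0$. The event*
$$E=\Big\{v_{n_i}=x_i\text{ for all }i,\ \text{ and }\ \sum_{i=1}^m p_{n_i}(x_i)^2\le a\Big\}$$
*has probability at most $(a/m)^{m/2}$.*

*Proof.* Put $Z_i=\mathbf 1\{v_{n_i}=x_i\}/p_{n_i}(x_i)$, with $Z_i=0$ if the denominator vanishes. Then $\mathbb E[Z_i\mid\mathcal F_{n_i-1}]\le1$, and $Z_1,\dots,Z_{i-1}$ are $\mathcal F_{n_i-1}$-measurable. Therefore $\mathbb E[Z_1\cdots Z_m]\le1$.

On $E$, the inequality of arithmetic and geometric means gives $\prod_ip_{n_i}(x_i)\le(a/m)^{m/2}$. So $Z_1\cdots Z_m\ge(m/a)^{m/2}$ almost surely on $E$. Apply Markov's inequality. ∎

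### Step 3. A union bound

Let $m=N-1$, so that $D=B_m$. Every removed site has a neighbour that either lies outside $D$ or was removed earlier. All sites within $m-1$ steps of the origin lie in $D$. Starting at the origin, we can therefore pass $m-1$ times to a neighbour that was removed earlier.

Thus, if $\xi_N\le T$, there is a nearest-neighbour path $x_1,\dots,x_m=0$ whose sites are removed at times $n_1<\dots<n_m\le T$. By Lemma 1, the event of Lemma 2 occurs for these sites and times, with $a=g(D)$.

There are at most $4^m$ choices of the path, and at most $T^m/m!\le(eT/m)^m$ choices of the times. Hence
$$\mathbb P(\xi_N\le T)\le4^m\Big(\frac{eT}{m}\Big)^m\Big(\frac{g(D)}{m}\Big)^{m/2}=\left(\frac{4eT\sqrt{g(D)}}{m^{3/2}}\right)^m.\tag{1}$$
Since $4e\sqrt2<16$, Theorem 1 follows from the standard bound
$$g(B_{N-1})\le2+2\log N.\tag{2}$$

### The standard bound

For completeness we prove (2). We use two facts:
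$$\max_y\mathbb P(X_k=y)\le\frac1{k+1},\qquad\qquad \mathbb E\,\tau_D\le(r+1)^2\quad\text{if }D\subseteq B_r.\tag{3}$$

For the first, the sum and the difference of the coordinates of $X_k$ are independent $\pm1$ walks. With $j=\lceil k/2\rceil$, this gives
$$\mathbb P(X_k=y)\le\left(\binom{2j}{j}4^{-j}\right)^2=\prod_{i=1}^j\Big(\frac{2i-1}{2i}\Big)^2\le\prod_{i=1}^j\frac{2i-1}{2i+1}=\frac1{2j+1}\le\frac1{k+1}.$$
For the second, $|X_k|^2-k$ is a martingale, so $\mathbb E[\tau_D\wedge k]=\mathbb E|X_{\tau_D\wedge k}|^2\le(r+1)^2$ for every $k$.

Now take $D=B_{N-1}$ and split the series for $g(D)$ at $k=N^2$. For $k\ge N^2$, apply the Markov property at time $k-N^2$. By (3),
$$g(D)\le\sum_{k=0}^{N^2-1}\frac1{k+1}+\sum_{k\ge N^2}\frac{\mathbb P(\tau_D>k-N^2)}{N^2}\le1+2\log N+\frac{\mathbb E\,\tau_D}{N^2}\le2+2\log N.$$
This completes the proof of Theorem 1, and hence of the Thacker–Volkov theorem. ∎

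## 3. Proof of Theorem 2

We run the same argument, but stop when the border has come halfway to the origin. Put $A=B_{R/2}$ and $m=\lfloor R/2\rfloor$. Then $A$ has at most $R^d$ sites, and $m\ge R/3$.

Suppose $\xi\le T$, and let $s\le\xi$ be the first step at which a site of $A$ is removed. All sites within $m$ steps of $v_s$ lie in $B_R\subseteq D$. Tracing back $m$ times from $v_s$, as in Step 3, gives a nearest-neighbour path $x_1,\dots,x_m,v_s$ whose sites are removed at times
$$n_1<\dots<n_m<s\le T.$$
By the choice of $s$, every $x_i$ lies outside $A$, and $D_{n_m}\supseteq A$. The number of possible lists $(x_i,n_i)_{i\le m}$ is at most
$$R^d\,(2d)^m\,(eT/m)^m.\tag{4}$$

### (a) The plane

Since $D_{n_m}\supseteq A$, Lemma 1 gives
$$\sum_{i=1}^m p_{n_i}(x_i)^2\le g(D)-g(A).$$
We claim that $g(D)-g(A)\le25$.

This difference is the weight of the loops in $D$ that leave $A$. Such a loop has $2k$ steps for some $k\ge1$. Either it or its reversal leaves $A$ within the first $k$ steps. The Markov property at time $k$ and (3) therefore give
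$$g(D)-g(A)\le\sum_{k\ge1}\frac2k\,\mathbb P(\tau_A\le k<\tau_D).$$

We have $(R/2)^2\,\mathbb P(\tau_A\le k)\le\mathbb E|X_{\tau_A\wedge k}|^2\le k$. So every term is at most $8/R^2$, and the terms with $k\le R^2$ contribute at most $8$. By (3), the remaining terms contribute at most
$$\frac{2\,\mathbb E\,\tau_D}{R^2}\le\frac{2(2R+1)^2}{R^2}\le13.$$
This proves the claim.

Lemma 2 with $a=25$, together with (4), now gives
$$\mathbb P(\xi\le T)\le R^2\left(\frac{20eT}{m^{3/2}}\right)^m\le R^2\left(\frac{300\,T}{R^{3/2}}\right)^m.$$
For $T=R^{3/2}/600$ the right side is $R^2\,2^{-m}\le R^2\,2^{-R/3}$.

### (b) Higher dimensions

Here we quote one textbook fact. For $d\ge3$ and $x\ne0$, the expected number of visits to $x$ by a simple random walk from $0$ is at most $C_d|x|^{2-d}$ [4, Theorem 4.3.1].

A particle must visit $x$ in order to stop there. Hence, for every $x\notin A$,
$$\mathbb P(v_n=x\mid\mathcal F_{n-1})\le q:=C_d(R/2)^{2-d}.$$
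By successive conditioning, each fixed list $(x_i,n_i)_{i\le m}$ with all $x_i\notin A$ occurs with probability at most $q^m$. By (4),
$$\mathbb P(\xi\le T)\le R^d\left(\frac{2deTq}{m}\right)^m\le R^d\left(\frac{C_d'\,T}{R^{d-1}}\right)^m,$$
where $C_d'$ depends only on $d$. Take $c_d=1/(2C_d')$ and $T=c_dR^{d-1}$. ∎
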